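\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\ser}[1]{\{\!\{#1\}\!\}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{$\;\;\;\;\Box$\medskip}

\begin{document}

\begin{center}
{\Large \bf A short proof that parafermion-like vertex operators\\[2mm]
generate generalized vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
A short, self-contained proof is given of the theorem of Gao and Li that
mutually local parafermion operators on a graded vector space $W$ generate a
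generalized vertex algebra for which $W$ is a module. The proof rests on one
elementary proposition, which is used twice. Applied to a third operator, it
gives Dong's lemma. Applied to evaluation at a vector of $W$, it transfers
the Jacobi identity from $W$ to the algebra.

\section{Introduction}

Generalized vertex algebras ([DL], cf.\ [FFR], [M]) are the algebraic
structures behind the $Z$-operators of [LW] and the parafermions of [ZF].
Their vertex operators are graded by an abelian group, and operators $a(z)$
and $b(z)$ of degrees $g$ and $h$ satisfy a relation
\begin{equation}\label{eintro}
(z_1-z_2)^{N}a(z_1)b(z_2)=c(g,h)(z_2-z_1)^{N}b(z_2)a(z_1),
\end{equation}
where $N$ is a complex number. Extending the results of [Li1-2], Gao and Li
proved that operators on a space $W$ which pairwise satisfy (\ref{eintro})
generate a generalized vertex algebra $V$, and that $W$ is a $V$-module
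([GL], Theorems 3.14 and 3.15). No vacuum vector or translation operator on
$W$ is assumed.

The proof in [GL] has two main steps, each a separate calculation with delta
functions. One is Dong's lemma (Proposition 3.8 there), and the other is
the locality of the adjoint vertex operators (Proposition 3.13). The Jacobi
identity on $V$ is then deduced by way of translation covariance,
skew-symmetry and duality. Later work shortened arguments of this kind by
clearing poles. Following [BN], Bakalov and Kac [BK2] used polylocal fields to
obtain an existence theorem for generalized vertex algebras, on a space with a
cyclic vacuum vector and a translation operator. For an arbitrary $W$ and poles
of integral order, Li [Li4] and Bakalov ([B], Section 3) computed
$Y(a,x_1)Y(b,x_2)u$ by clearing the three poles of $a(z_1)b(z_2)u(z_3)$.
This computation comes in addition to the proof that the operators can be
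closed under products. In [B] it is followed by the criterion that locality and
translation covariance characterize a vertex algebra.

In this paper we show that the two main steps are instances of a single
statement, and that this statement also yields the Jacobi identity on $V$.
Write $\Phi_w(z)u=u(z)w$ for $u\in V,\ w\in W$. The locality of $a$ with an
operator $u$ of degree $k$, and the weak associativity on $w$, read
\begin{align*}
(z-x)^{P}\,u(z)\,c(g,k)a(x)&=(x-z)^{P}\,a(x)\,u(z),\\
(z+x)^{P}\,\Phi_w(z)\,Y(a,x)&=(x+z)^{P}\,a(x+z)\,\Phi_w(z).
\end{align*}
These relations have the same form, and Proposition \ref{pkey} says that a
relation of this form passes from two operators to their products. For the
first relation this is Dong's lemma. For the second it says that
$a\mapsto Y(a,x)$ preserves locality and products. The Jacobi identity on $V$
then follows from the identity for two operators which is needed for $W$
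in any case. There is no triple product to regularize, and no use is made of a
translation operator, skew-symmetry, or a criterion for the Jacobi identity.

Several ingredients are not new. The formula used here to define products
is that of [BN], [BK2] and [Li4]. Proposition \ref{ptwo} is essentially
Proposition 3.7 of [GL], proved by the standard argument (cf.\ [Li3],
Lemma 2.1). Dong's lemma is proved by differentiation in [BK2] and [B], and
powers of $z+x_1$ and $z+x_2$ are cancelled in the proof of Proposition 3.13 of
[GL]. In the presence of a translation operator, associativity is known to be
a form of locality ([K], [BK1]), and our last step is an analogue of Goddard's
uniqueness theorem [G]. The argument for the spanning set is the usual one
(cf.\ [Li3]). What we have not found elsewhere is the reduction of the theorem
to Proposition \ref{pkey}. No result from these sources is assumed below.

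Section 2 contains the definitions and the formal calculus that we need.
The theorem is proved in Section 3.

\section{Definitions and formal calculus for generalized vertex algebras}

In this section we fix notation and state the definitions of [DL] in the form
used in [GL].

Vector spaces are over $\C$, and $\N$ is the set of nonnegative integers.
A binomial $(x\pm y)^{\alpha}$ is expanded in nonnegative integral powers of the
second variable, and $f(x+y)$ means $e^{y\partial_x}f(x)$. For a vector space
$U$, let $U\{z\}$ be the space of all series in complex powers of $z$ with
coefficients in $U$, and set
\[
U\ser{z_1,\dots,z_r}=\sum_{\alpha_1,\dots,\alpha_r\in\C}
z_1^{\alpha_1}\cdots z_r^{\alpha_r}U[[z_1,\dots,z_r]].
\]
Then
\begin{equation}\label{ecap}
U\ser{z_1}\ser{z_2}\cap U\ser{z_2}\ser{z_1}=U\ser{z_1,z_2},
\end{equation}
and on this intersection one may set $z_1=z_2$.

Each iterated space, such as $U\ser{z}\ser{x_1,x_2}$, is a module for the ring
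obtained by taking $U=\C$. Every coefficient of a product is given by the usual
formula, which is a finite sum. Hence a product does not depend on the space
in which it is computed. In particular, an equality between elements of two such
spaces may be multiplied by any series lying in both rings.

Let $\delta(z)=\sum_{n\in\Z}z^n$. For $\alpha\in\C$, set
\[
\Delta_\alpha=z_1^{-1}\left(\frac{z_2+z_0}{z_1}\right)^{\alpha}
\delta\left(\frac{z_2+z_0}{z_1}\right),
\]
which depends only on $\alpha+\Z$. The following identities are standard
([FLM]).

\begin{lem}\label{ldelta}
We have
\begin{gather}
\Delta_\alpha=z_2^{-1}\left(\frac{z_1-z_0}{z_2}\right)^{-\alpha}
\delta\left(\frac{z_1-z_0}{z_2}\right),\label{edelta1}\\
z_0^{-1}\delta\left(\frac{z_1-z_2}{z_0}\right)
-z_0^{-1}\delta\left(\frac{z_2-z_1}{-z_0}\right)=\Delta_0.\label{edelta2}
\end{gather}
\end{lem}

\pf The series $d_\alpha=\sum_{n\in\alpha+\Z}z_1^{-n-1}z_2^n$ is killed by
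$\partial_{z_1}+\partial_{z_2}$, and the two sides of (\ref{edelta1}) are
$e^{z_0\partial_{z_2}}d_\alpha$ and $e^{-z_0\partial_{z_1}}d_\alpha$. The
coefficient of $z_0^j$ on the left of (\ref{edelta2}) is
$(z_1-z_2)^{-j-1}-(-z_2+z_1)^{-j-1}$. This is $0$ for $j<0$ and
$\partial_{z_2}^jd_0/j!$ for $j\ge0$.\eop

Fix an abelian group $G$, a symmetric bilinear form
$(\cdot,\cdot):G\times G\to\C/2\Z$, and an alternating bimultiplicative form
$c:G\times G\to\C^{\times}$. By a {\em graded space} we mean a vector space
$W=\coprod_{s\in S}W^s$, where $S$ is a $G$-set with a function
$(\cdot,\cdot):G\times S\to\C/2\Z$ such that
\[
(g+h,s)=(g,s)+(h,s),\qquad (g,h+s)=(g,h)+(g,s)
\]
for $g,h\in G,\ s\in S$. One may take $S=G$. We regard $(g,h)$ and $(g,s)$ as
cosets of $2\Z$ in $\C$. In an exponent they stand for any representative.

A {\em field of degree $g$} on $W$ is a series $a=a(z)\in(\End W)\{z\}$ such
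that
\[
a(z)W^s\subset z^{-(g,s)}W^{g+s}((z))\qquad\text{for }s\in S.
\]
These fields form a space $F(W)^g$, and $F(W)$ denotes the direct sum of the
spaces $F(W)^g$. For $a\in F(W)^g,\ b\in F(W)^h$, set
\begin{align*}
J(a,b)={}&z_0^{-1}\left(\frac{z_1-z_2}{z_0}\right)^{(g,h)}
\delta\left(\frac{z_1-z_2}{z_0}\right)a(z_1)b(z_2)\\
&-c(g,h)\,z_0^{-1}\left(\frac{z_2-z_1}{z_0}\right)^{(g,h)}
\delta\left(\frac{z_2-z_1}{-z_0}\right)b(z_2)a(z_1).
\end{align*}

\begin{de}\label{dgva}
{\em A {\em generalized vertex algebra} is a $G$-graded space $V$ with a vector
${\bf 1}\in V^0$ and a degree-preserving linear map $Y:V\to F(V)$, such that
\begin{equation}\label{evacuum}
Y({\bf 1},z)=1,\qquad Y(v,z){\bf 1}\in v+zV[[z]]\quad\text{for }v\in V,
\end{equation}
and such that the {\em generalized Jacobi identity}
\begin{equation}\label{ejacobi}
J\bigl(Y(u,\cdot),Y(v,\cdot)\bigr)w=\Delta_{(g,s)}\,Y(Y(u,z_0)v,z_2)w
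\end{equation}
holds for $u\in V^g,\ v\in V^h,\ w\in V^s$. A {\em $V$-module} is a graded
space $W$ with a degree-preserving linear map $Y_W:V\to F(W)$, such that
$Y_W({\bf 1},z)=1$ and (\ref{ejacobi}) holds for $w\in W^s$, with $Y_W$ in place
of each $Y$ that acts on $W$.}
\end{de}

By (\ref{edelta1}), the identity (\ref{ejacobi}) is the one in [GL]. The
grading and truncation axioms listed there say that $Y(u,z)$ is a field of
degree $g$ for $u\in V^g$.

\section{Generalized vertex algebras generated by local fields}

Let $W$ be any graded space.

\begin{de}\label{dlocal}
{\em Fields $a\in F(W)^g$ and $b\in F(W)^h$ are {\em local of order $N$}, where
$N\in(g,h)$, if
\begin{equation}\label{elocal}
(z_1-z_2)^{N}a(z_1)b(z_2)=c(g,h)(z_2-z_1)^{N}b(z_2)a(z_1).
\end{equation}
We denote the common value of the two sides by $R_{a,b}(z_1,z_2)$. The fields
are {\em local} if they are local of some order.}
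\end{de}

This relation is symmetric in $a$ and $b$, and it remains true when $N$ is
increased by $2$. So the fields of a given degree that are local with a fixed
field form a subspace. Locality is the generalized weak commutativity of [GL]:
the sign $(-1)^k$ in that definition disappears after multiplying by $z_1-z_2$
when $k$ is odd.

By (\ref{ecap}), $R_{a,b}(z_1,z_2)$ maps $W$ to $W\ser{z_1,z_2}$. More
precisely, comparing the two sides of (\ref{elocal}) shows that
\begin{equation}\label{eregular}
R_{a,b}(z_1,z_2)W^s\subset
z_1^{-(g,s)}z_2^{-(h,s)}W^{g+h+s}[[z_1,z_2]][z_1^{-1},z_2^{-1}].
\end{equation}

\begin{de}\label{dproduct}
{\em For $a,b$ local of order $N$, define the {\em products} $a_nb$ $(n\in\C)$
by
\begin{equation}\label{eproduct}
(Y(a,x)b)(z)=\sum_{n\in\C}(a_nb)(z)\,x^{-n-1}=x^{-N}R_{a,b}(z+x,z).
\end{equation}
That is,
\begin{equation}\label{etaylor}
(a_{N-1-j}b)(z)=\frac1{j!}\,\partial_{z_1}^{\,j}R_{a,b}(z_1,z_2)\big|_{z_1=z_2=z}
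\qquad\text{for }j\in\N,
\end{equation}
and all the other products are zero.}
\end{de}

Increasing $N$ by $2$ multiplies $R_{a,b}(z+x,z)$ by $x^2$. Thus the products
do not depend on $N$, and they are bilinear. By (\ref{eregular}),
$a_nb\in F(W)^{g+h}$. The identity operator $I\in F(W)^0$ is local of order $0$
with every field, and
\begin{equation}\label{eidentity}
Y(I,x)a=a,\qquad (Y(a,x)I)(z)=a(z+x).
\end{equation}

\begin{prop}\label{ptwo}
Let $a\in F(W)^g$ and $b\in F(W)^h$ be local, and let $w\in W^s$. Then
\begin{equation}\label{etwo}
J(a,b)w=\Delta_{(g,s)}\,(Y(a,z_0)b)(z_2)w.
\end{equation}
Moreover, for any $l\in(g,s)$ such that $z^la(z)w\in W[[z]]$, we have
\begin{equation}\label{eassoc}
(z+x)^l(Y(a,x)b)(z)w=(x+z)^l a(x+z)b(z)w.
\end{equation}
\end{prop}

\pf Let $N$ be an order of locality, and put
$p(z_1,z_2)=z_1^lR_{a,b}(z_1,z_2)w$. By (\ref{eproduct}) and by the left side of
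(\ref{elocal}), respectively,
\begin{align*}
p(z+x,z)&=x^N(z+x)^l(Y(a,x)b)(z)w,\\
p(x+z,z)&=x^N(x+z)^la(x+z)b(z)w.
\end{align*}
The right side of (\ref{elocal}) shows that $p$ contains only nonnegative
integral powers of $z_1$. So these two series are equal, which proves
(\ref{eassoc}).

Now multiply (\ref{edelta2}) by $z_0^{-N}R_{a,b}(z_1,z_2)w$. This is allowed by
(\ref{eregular}), since in each term of (\ref{edelta2}) the coefficient of a
power of $z_0$ is homogeneous in $z_1,z_2$. By (\ref{elocal}), the left side
becomes $J(a,b)w$. As $z_1\Delta_0=(z_2+z_0)\Delta_0$, the right side becomes
\[
z_0^{-N}z_1^{-l}p(z_1,z_2)\Delta_0
=z_0^{-N}z_1^{-l}p(z_2+z_0,z_2)\Delta_0
=\Delta_l\,(Y(a,z_0)b)(z_2)w.
\]
This proves (\ref{etwo}).\eop

\begin{rem}\label{rsame}
{\em Since $\Res_{z_1}\Delta_0=1$, it follows from (\ref{etwo}) that
\[
(Y(a,z_0)b)(z_2)w=\Res_{z_1}\left(\frac{z_2+z_0}{z_1}\right)^{-(g,s)}J(a,b)w.
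\]
This is Definition 3.3 of [GL], so our products are the same as theirs.}
\end{rem}

The next notion covers both (\ref{elocal}) and (\ref{eassoc}).

\begin{de}\label{dcarry}
{\em Let $M$ be a graded space, let $\Phi(z):M\to W\ser{z}$ be a linear map,
and fix $(\sigma,\tau)=(-1,0)$ or $(1,1)$. We say that $\Phi$ {\em carries}
$A\in F(M)^g$ to $a\in F(W)^g$ {\em with exponent} $P\in\C$ if
\begin{equation}\label{ecarry}
(z+\sigma x)^P\,\Phi(z)A(x)=(x+\sigma z)^P\,a(x+\tau z)\Phi(z).
\end{equation}}
\end{de}

On a vector of $M$, the left side lies in $W\ser{z}\ser{x}$ and the right side
in $W\ser{x}\ser{z}$. Since $(z+\sigma x)^2=(x+\sigma z)^2$, the exponent may be
increased by $2$. Consequently, if $\Phi$ carries both $A$ and $A'$ to $a$,
with exponents that are congruent modulo $2\Z$, then
\begin{equation}\label{eunique}
\Phi(z)A(x)=\Phi(z)A'(x).
\end{equation}
Indeed, we may take a common exponent $P$ and cancel $(z+\sigma x)^P$.

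\begin{prop}\label{pkey}
Let $a\in F(W)^g$ and $b\in F(W)^h$ be local of order $N$. Suppose that $\Phi$
carries $A$ to $a$ with exponent $P$, and $B$ to $b$ with exponent $Q$.

(a) We have
\[
(x_1-x_2)^N\Phi(z)A(x_1)B(x_2)=c(g,h)(x_2-x_1)^N\Phi(z)B(x_2)A(x_1).
\]

(b) If $A$ and $B$ are local of order $N$, then for each $n\in\C$, $\Phi$
carries $A_nB$ to $a_nb$ with an exponent in $P+Q+2\N$.
\end{prop}

\pf All operators are applied to a fixed vector of $M$, which we omit. Put
\[
\lambda=(z+\sigma x_1)^P(z+\sigma x_2)^Q,\qquad
\mu=(x_1+\sigma z)^P(x_2+\sigma z)^Q.
\]
Using (\ref{ecarry}) first for $A$ and then for $B$, we get
\begin{align*}
\lambda\,\Phi(z)A(x_1)B(x_2)
&=(x_1+\sigma z)^Pa(x_1+\tau z)\bigl[(z+\sigma x_2)^Q\Phi(z)B(x_2)\bigr]\\
&=\mu\,a(x_1+\tau z)b(x_2+\tau z)\Phi(z).
\end{align*}
The first expression lies in $W\ser{z}\ser{x_1}\ser{x_2}$ and the last in
$W\ser{x_1}\ser{x_2}\ser{z}$. We may therefore multiply by $(x_1-x_2)^N$. This
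series is unchanged by the shift $x_i\mapsto x_i+\tau z$, so
\begin{equation}\label{ekey}
\lambda\phi=\mu\psi,
\end{equation}
where
\[
\phi=(x_1-x_2)^N\Phi(z)A(x_1)B(x_2),\qquad
\psi=R_{a,b}(x_1+\tau z,x_2+\tau z)\Phi(z).
\]

(a) Let $\phi'$ be the right side of the asserted identity. The same
calculation in the opposite order, with the right side of (\ref{elocal}),
gives $\lambda\phi'=\mu\psi$. Hence $\lambda\phi=\lambda\phi'$. Since
$\lambda^{-1}\in\C\ser{z}[[x_1,x_2]]$ acts on the spaces containing $\phi$ and
$\phi'$, we get $\phi=\phi'$.

(b) Now $\phi=\Phi(z)R_{A,B}(x_1,x_2)$ lies in $W\ser{z}\ser{x_1,x_2}$, and
$\psi$ lies in $W\ser{x_1,x_2}\ser{z}$. Apply the operator
\[
(x_1+\sigma z)^2\partial_{x_1}-P(x_1+\sigma z)
=(z+\sigma x_1)^2\partial_{x_1}-\sigma P(z+\sigma x_1)
\]
to (\ref{ekey}). By the Leibniz rule, the result is
\[
(z+\sigma x_1)^2\lambda\,\partial_{x_1}\phi
=(x_1+\sigma z)^2\mu\,\partial_{x_1}\psi.
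\]
This is (\ref{ekey}) with $P$ replaced by $P+2$ and with $\phi,\psi$
differentiated. Do this $j$ times in all, and then set $x_1=x_2=x$. By
(\ref{etaylor}), for $n=N-1-j$ we obtain
\[
(z+\sigma x)^{P+Q+2j}\,\Phi(z)(A_nB)(x)
=(x+\sigma z)^{P+Q+2j}\,(a_nb)(x+\tau z)\Phi(z).
\]
For all other $n$, both $A_nB$ and $a_nb$ are zero.\eop

The first application is Dong's lemma.

\begin{coro}\label{cdong}
If $a\in F(W)^g$, $b\in F(W)^h$ and $u\in F(W)^k$ are pairwise local, then
$a_nb$ and $u$ are local for all $n\in\C$.
\end{coro}

\pf Take $M=W$, $\Phi=u$ and $(\sigma,\tau)=(-1,0)$. The locality of $a$ and $u$
says exactly that $u$ carries $c(g,k)a$ to $a$ with an exponent in $(g,k)$, and
similarly for $b$. By Proposition \ref{pkey}(b), $u$ carries $c(g+h,k)a_nb$ to
$a_nb$ with an exponent in $(g+h,k)$. This is the locality of $a_nb$ and
$u$.\eop

As in [GL], a graded subspace $V$ of $F(W)$ is called a {\em generalized vertex
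pre-algebra} if any two of its homogeneous elements are local. It is {\em closed}
if it contains all products of its elements. The second application of
Proposition \ref{pkey} gives the main theorem.

\begin{thm}\label{tclosed}
Let $V\subset F(W)$ be a closed generalized vertex pre-algebra containing $I$.
Then $(V,Y,I)$ is a generalized vertex algebra, and $W$ is a $V$-module with
$Y_W(a,z)=a(z)$.
\end{thm}

\pf By (\ref{eproduct}), $Y$ is a degree-preserving linear map from $V$ to
$F(V)$. The axioms (\ref{evacuum}) follow from (\ref{eidentity}), and the Jacobi
identity on $W$ is (\ref{etwo}). It remains to prove the Jacobi identity on $V$.

Take $M=V$ and $(\sigma,\tau)=(1,1)$. For $w\in W^s$, define
$\Phi_w(z)u=u(z)w$ for $u\in V$. A homogeneous element of $V$ that is killed by
every $\Phi_w$ is zero. The exponent $l$ in (\ref{eassoc}) does not depend on
$b$, so (\ref{eassoc}) says:
\begin{equation}\label{eevaluation}
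\Phi_w\text{ carries }Y(a,\cdot)\text{ to }a\text{ with an exponent in }(g,s),
\quad\text{for }a\in V^g.
\end{equation}

Let $a\in V^g$ and $b\in V^h$ be local of order $N$, and put $A=Y(a,\cdot)$,
$B=Y(b,\cdot)$. Proposition \ref{pkey}(a) holds for every $\Phi_w$. Therefore
$A$ and $B$ are local of order $N$, as fields on $V$. By Proposition
\ref{pkey}(b), $\Phi_w$ carries $A_nB$ to $a_nb$. By (\ref{eevaluation}), it also
carries $Y(a_nb,\cdot)$ to $a_nb$. Both exponents lie in $(g+h,s)$, so
(\ref{eunique}) applies for every $\Phi_w$, and we get
\begin{equation}\label{ehom}
A_nB=Y(a_nb,\cdot)\qquad\text{for }n\in\C.
\end{equation}
Now apply Proposition \ref{ptwo} to the fields $A$ and $B$ on $V$. For
$u\in V^k$ it gives
\[
J(A,B)u=\Delta_{(g,k)}\sum_{n\in\C}z_0^{-n-1}(A_nB)(z_2)u
=\Delta_{(g,k)}\,Y(Y(a,z_0)b,z_2)u,
\]
which is (\ref{ejacobi}).\eop

\begin{thm}\label{tgenerate}
Let $\Gamma$ be a set of homogeneous fields on $W$ such that any two of them,
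equal or not, are local. Then all the products
\begin{equation}\label{emonomial}
a^{(1)}_{n_1}\cdots a^{(r)}_{n_r}I
\qquad(r\in\N,\ a^{(i)}\in\Gamma,\ n_i\in\C)
\end{equation}
are defined, and their span $\langle\Gamma\rangle$ is the smallest closed
generalized vertex pre-algebra containing $\Gamma$ and $I$. In particular,
$\langle\Gamma\rangle$ is a generalized vertex algebra, and $W$ is a
$\langle\Gamma\rangle$-module with $Y_W(a,z)=a(z)$.
\end{thm}

\pf The span $V_0$ of $\Gamma\cup\{I\}$ is a pre-algebra. Given a pre-algebra
$V_i$, let $V_{i+1}$ be spanned by $V_i$ and the products of its homogeneous
elements. By Corollary \ref{cdong}, each such product is local with all
homogeneous elements of $V_i$. By the same corollary, it is then local with
every such product. So $V_{i+1}$ is a pre-algebra, and $V=\bigcup_iV_i$ is the
smallest closed pre-algebra containing $\Gamma$ and $I$. In particular, the
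elements (\ref{emonomial}) are defined and lie in $V$, and Theorem \ref{tclosed}
applies to $V$.

The coefficients of $Y(a,x)$ preserve $\langle\Gamma\rangle$ for $a\in V_0$. By
(\ref{ehom}) and (\ref{etaylor}), each coefficient of $Y(a_nb,x)u$ is a finite
linear combination of coefficients of $Y(a,x_1)Y(b,x_2)u$. By induction on $i$,
the coefficients of $Y(a,x)$ preserve $\langle\Gamma\rangle$ for all $a\in V$.
Hence $a=a_{-1}I\in\langle\Gamma\rangle$ for all $a\in V$, that is,
$V=\langle\Gamma\rangle$.\eop

In view of Remark \ref{rsame}, Theorems \ref{tclosed} and \ref{tgenerate} are
Theorems 3.14 and 3.15 of [GL].

\begin{rem}
{\em Suppose that $W$ has an operator $D$ with $[D,a(x)]=a'(x)$ for $a\in V$.
Then $a(x+z)=e^{zD}a(x)e^{-zD}$, so the shift in (\ref{eevaluation}) can be
removed by replacing $\Phi_w(z)$ with $e^{-zD}\Phi_w(z)$. Up to the sign of $z$,
this map is the opposite vertex operator of $w$, and (\ref{eevaluation}) becomes
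the description of associativity as locality in [K] and [BK1]. The parameter
$\tau$ in Definition \ref{dcarry} is what makes $D$ unnecessary.}
\end{rem}

\end{document}
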